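\documentclass[10pt,oneside,reqno]{amsart}

\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\fso}{\mathfrak{so}}
\newcommand{\fsp}{\mathfrak{sp}}
\newcommand{\cM}{\mathcal{M}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\title{Polynomial images and covariants of simple Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We say that an algebra has the L'vov--Kaplansky property if the values of every multilinear polynomial on it form a vector space. Over an algebraically closed field of characteristic zero, we prove that no simple Lie algebra with two root lengths has this property, which disproves the Lie analogue of the L'vov--Kaplansky conjecture. We establish the property for \(\fsl_3\), so the smallest counterexample is \(\fso_5\). The Jordan analogue of the conjecture and the Lie analogue of Borel's dominance theorem fail as well. The proof uses chains of matrix coefficients to convert every equivariant multilinear map into a polynomial with the same image.
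\end{abstract}

\maketitle

\section{Introduction}

We work over an algebraically closed field \(\Bbbk\) of characteristic zero. By an \emph{algebra} we mean a finite-dimensional vector space with a bilinear product, not necessarily associative. It is \emph{simple} if the product is nonzero and there are no proper nonzero ideals. A \emph{polynomial} is an element of the free nonassociative algebra without unit. On a Lie or Jordan algebra, polynomials induce the same maps as Lie or Jordan polynomials. The \emph{image} of \(f(x_1,\ldots,x_d)\) on an algebra \(A\) is the set of values of the induced map \(A^d\to A\).

\begin{definition}
An algebra \(A\) has the \emph{L'vov--Kaplansky property} if the image on \(A\) of every multilinear polynomial is a vector space.
\end{definition}

The L'vov--Kaplansky conjecture \cite[Problem~1.98]{Dn} asserts that the associative algebra \(M_n(\Bbbk)\) has this property. It is known for \(n=2\) \cite{KBMR12}, for polynomials of degree three \cite{Vit23}, and, over \(\mathbb{C}\), when \(n\) is sufficiently large in terms of the degree \cite{ALK26}. Partial results for \(n=3\) appear in \cite{KBMR16}.

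The same question has been studied for other simple algebras, and in particular for simple Lie algebras; see the survey \cite{KBMRY20}. The span of a polynomial image in a simple Lie algebra \(\fg\) is stable under \(\Aut(\fg)\), so it equals \(0\) or \(\fg\). The Lie analogue of the conjecture therefore says that a multilinear Lie polynomial is either an identity of \(\fg\) or surjective on \(\fg\). For \(\fsl_2\) this follows from \cite{KBMR12}; see also \cite{KBMR17}. \v{S}penko \cite{Spe13} treated \(\fsl_n\) in degrees at most four, and Anzis, Emrich and Valiveti \cite{AEV15} treated \(\mathfrak{su}(n)\) and \(\fso(n)\) in the same degrees. Centrone and F{\i}nd{\i}k \cite{CF24} dealt with real Lie algebras of dimension at most three. Jordan algebras of low rank were considered in \cite{MYS22}. As far as we know, no counterexample among simple Lie or Jordan algebras has been given.

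Our main result provides one in every type with two root lengths.

\begin{theorem}\label{thm_main}
Let \(\fg\) be a simple Lie algebra of type \(B_n\) or \(C_n\) with \(n\geq2\), or of type \(F_4\) or \(G_2\). Then there is a multilinear Lie polynomial whose image spans \(\fg\) but is not equal to \(\fg\). It can be chosen so that its image
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=6ex]
\item is the set of matrices of rank at most two, if \(\fg=\fso_{2n+1}\);
\item does not contain \(\diag(1,0,\ldots,0,-1)\), if \(\fg=\fsp_{2n}\);
\item has dimension at most \(49\) in type \(F_4\), and at most \(11\) in type \(G_2\).
\end{enumerate}
\end{theorem}

In (ii), the symplectic form is taken to be antidiagonal. In the opposite direction, we show that every multilinear Lie polynomial which is not an identity of \(\fsl_3\) is surjective on it. This settles the question in small rank.

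\begin{corollary}\label{cor_rank_two}
A simple Lie algebra of rank at most two has the L'vov--Kaplansky property if and only if it is isomorphic to \(\fsl_2\) or \(\fsl_3\).
\end{corollary}

A related problem comes from group theory. Borel \cite{Bor83} proved that every nontrivial word map on a connected semisimple group is dominant. Bandman, Gordeev, Kunyavskii and Plotkin \cite{BGKP12} proved that a Lie polynomial is dominant on a simple Lie algebra \(\fg\), provided that it is not an identity of \(\fsl_2\). Their theorem leaves open whether it suffices to assume that the polynomial is not an identity of \(\fg\), which would be the full analogue of Borel's theorem. Theorem~\ref{thm_main} gives a negative answer even for multilinear polynomials. Without multilinearity, the answer is also negative in type \(A\).

\begin{theorem}\label{thm_dominance}
For every \(n\geq3\) there is a Lie polynomial which is not an identity of \(\fsl_n\) and whose image is not Zariski dense in \(\fsl_n\).
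\end{theorem}

One step of our proof resembles a construction of Safonkin \cite[Section~3]{Saf26}. To detect cyclic words in a free product, he realizes prescribed linear functionals as matrix coefficients and links these coefficients into a chain, which computes their product. There the word is given and the representation is constructed. Here the algebra is given, and a chain is used to construct a polynomial. The result, Proposition~\ref{prop_realization}, says that on a simple algebra every equivariant multilinear map has the same image as some multilinear polynomial. The use of generic elements and central polynomials for such purposes goes back to Razmyslov \cite{Raz94}, and for associative matrix algebras the statement is a familiar fact about trace polynomials. When there are two root lengths, \(\Aut(\fg)\) has a nontrivial representation smaller than \(\fg\), and we obtain maps that are not surjective by factoring through it.

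The original associative conjecture remains open, as does its Lie analogue for simply laced algebras of rank at least three. We make no attempt to minimize the degrees of our polynomials.

\section{Covariants of simple algebras}\label{sec_covariants}

In this section \(A\) is a simple algebra of dimension \(N\). A \emph{covariant} of \(A\) is a multilinear map \(\Phi\colon A^d\to A\), with \(d\geq1\), such that
\[
\Phi(gx_1,\ldots,gx_d)=g\Phi(x_1,\ldots,x_d)\qquad(g\in\Aut(A)).
\]
Every multilinear polynomial defines a covariant.

Let \(\mathcal{O}\) be the ring of polynomial functions on \(A^N\), let \(F\) be its field of fractions, and set \(A_F:=F\otimes_{\Bbbk}A\). The group \(\Aut(A)\) acts on \(F\) through its diagonal action on \(A^N\). The \(N\) projections \(A^N\to A\) define the \emph{generic elements} \(y_1,\ldots,y_N\in\mathcal{O}\otimes A\). They form an \(F\)-basis of \(A_F\). Let \(\xi_1,\ldots,\xi_N\) be the dual basis, and define matrix units and structure constants by
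\[
E_{ij}(x):=\xi_j(x)y_i,\qquad \gamma_{ij}^l:=\xi_l(y_iy_j).
\]

Write \(L_x\) and \(R_x\) for left and right multiplication by \(x\). Let \(\cM\subseteq\End_F(A_F)\) be the associative ring generated by \(\Bbbk\) and the operators \(L_{p(y)}\) and \(R_{p(y)}\), where \(p\) ranges over the polynomials in \(N\) variables and \(y=(y_1,\ldots,y_N)\). Every element of \(\cM\) has the form \(x\mapsto q(x,y)\) for a polynomial \(q\) that is linear in \(x\). Let \(C\) be the center of \(\cM\).

\begin{lemma}\label{lem_generic}
The ring \(C\) is a subring of \(\mathcal{O}\), acting by scalars. Its field of fractions \(Z\subseteq F\) contains the field of invariants \(F^{\Aut(A)}\), and \(E_{ij}\in Z\cM\) for all \(i,j\).
\end{lemma}

\begin{proof}
The multiplication operators act irreducibly on \(A\), so they generate \(\End_{\Bbbk}(A)\) by Burnside's theorem. Since the \(y_i\) span \(A_F\), it follows that \(F\cM=\End_F(A_F)\). Hence \(\cM\) is a prime ring satisfying a polynomial identity, and its central elements are scalars. These scalars lie in \(\mathcal{O}\), because \(\cM\) preserves \(\mathcal{O}\otimes A\).

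The Posner--Rowen theorem \cite[Theorem~1.7.9]{Row80} states that the localization of a prime PI ring at its nonzero central elements is finite-dimensional and central simple over the fraction field of its center. Thus \(Z\cM\) is central simple over \(Z\). The ring \(F\otimes_Z Z\cM\) is then simple, so the natural surjection
\begin{equation}\label{eq_form}
F\otimes_Z Z\cM\longrightarrow\End_F(A_F)
\end{equation}
is an isomorphism. In particular, \(\dim_Z Z\cM=N^2\).

The kernel of \(x\mapsto(L_x,R_x)\) is a proper ideal of \(A\), and hence is zero. The pairs \((L_{y_l},R_{y_l})\) are therefore linearly independent over \(F\). In the relation
\[
(L_{y_iy_j},R_{y_iy_j})=\sum_l\gamma_{ij}^l\,(L_{y_l},R_{y_l})
\]
all the operators belong to \(\cM\), so \eqref{eq_form} gives \(\gamma_{ij}^l\in Z\). Consequently the elements of \(\cM\) have matrices with entries in \(Z\) in the basis \(y_1,\ldots,y_N\). Comparing dimensions, we obtain \(Z\cM=\bigoplus_{i,j}ZE_{ij}\).

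Finally, two ordered bases of \(A\) have the same structure constants exactly when an automorphism carries one to the other. Thus the rational invariants \(\gamma_{ij}^l\) separate the orbits of \(\Aut(A)\) on a dense open subset of \(A^N\). In characteristic zero, rational invariants that separate the orbits in general position generate the field of invariants \cite[Lemma~2.1]{PV94}. Hence \(F^{\Aut(A)}\subseteq Z\).
\end{proof}

By Lemma~\ref{lem_generic}, each functional \(\xi_i\) is a matrix coefficient of a polynomial operator, up to a central denominator. We now link these coefficients together. Let \(\mathcal{P}_d\) be the \(Z\)-span of the maps
\[
A_F^d\longrightarrow A_F,\qquad (x_1,\ldots,x_d)\longmapsto p(x_1,\ldots,x_d,y),
\]
where \(p\) ranges over the polynomials that are linear in each of \(x_1,\ldots,x_d\).

\begin{lemma}\label{lem_chain}
For all \(i_1,\ldots,i_d,j\), the map \((x_1,\ldots,x_d)\mapsto\xi_{i_1}(x_1)\cdots\xi_{i_d}(x_d)\,y_j\) belongs to \(\mathcal{P}_d\).
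\end{lemma}

\begin{proof}
Choose \(a,b,l\) with \(\gamma:=\gamma_{ab}^l\neq0\), and set
\[
T_i(x):=\gamma^{-1}E_{bl}\,L_{E_{ai}(x)}\,E_{bb}.
\]
Since \(E_{ai}(x)=\xi_i(x)y_a\) and \(E_{bl}L_{y_a}E_{bb}=\gamma E_{bb}\), we have \(T_i(x)=\xi_i(x)E_{bb}\). Therefore
\[
E_{jb}\,T_{i_1}(x_1)\cdots T_{i_d}(x_d)\,y_b=\xi_{i_1}(x_1)\cdots\xi_{i_d}(x_d)\,y_j.
\]
The left-hand side belongs to \(\mathcal{P}_d\), because \(\gamma\in Z\) and all the matrix units lie in \(Z\cM\).
\end{proof}

\begin{proposition}\label{prop_realization}
Let \(\Phi\colon A^d\to A\) be a covariant. There exist \(m\geq0\), a nonzero multilinear form \(c\colon A^m\to\Bbbk\), and a multilinear polynomial \(f\) such that
\begin{equation}\label{eq_realization}
f(x_1,\ldots,x_d,z_1,\ldots,z_m)=c(z_1,\ldots,z_m)\,\Phi(x_1,\ldots,x_d)
\end{equation}
for all \(x_i,z_j\in A\). In particular, \(f\) and \(\Phi\) have the same image.
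\end{proposition}

\begin{proof}
Extend \(\Phi\) to \(A_F\) and expand it in the generic basis:
\[
\Phi(x_1,\ldots,x_d)=\sum_{i_1,\ldots,i_d,j}\xi_j\bigl(\Phi(y_{i_1},\ldots,y_{i_d})\bigr)\,\xi_{i_1}(x_1)\cdots\xi_{i_d}(x_d)\,y_j.
\]
The coefficients \(\xi_j(\Phi(y_{i_1},\ldots,y_{i_d}))\) are invariant under \(\Aut(A)\), since \(\Phi\) is a covariant. Lemmas~\ref{lem_generic} and~\ref{lem_chain} now show that \(\Phi\in\mathcal{P}_d\).

Clearing denominators gives \(c_0\Phi(x)=\sum_{s\geq1}c_s\,p_s(x,y)\), where \(c_s\in C\), \(c_0\neq0\), and the polynomials \(p_s\) are linear in each \(x_i\). Multiplication by \(c_s\) is an element of \(\cM\), so it is itself given by a polynomial. Hence there is a polynomial \(p\), linear in each \(x_i\), such that
\[
p(x,y)=c_0(y)\,\Phi(x)\qquad\text{on }A^d\times A^N.
\]
Choose a multidegree in \(y_1,\ldots,y_N\) in which \(c_0\) has a nonzero component. Take the component of this multidegree on both sides, and polarize it completely in the variables \(y_i\). The factor \(\Phi(x)\) is unaffected, since it does not involve these variables. We obtain \eqref{eq_realization}, and \(c\neq0\) because polarization is injective in characteristic zero. The last assertion holds because the image of \(\Phi\) is closed under scalar multiplication.
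\end{proof}

\begin{corollary}\label{cor_criterion}
A simple algebra has the L'vov--Kaplansky property if and only if the image of each of its covariants is a vector space.
\end{corollary}

\begin{proof}
By Proposition~\ref{prop_realization}, covariants and multilinear polynomials have the same images.
\end{proof}

\section{Images of covariants}\label{sec_images}

In types \(B_n\), \(F_4\) and \(G_2\), a rank or dimension count will suffice. In type \(C_n\) we need an obstruction that applies to one particular orbit.

Let \((V,\omega)\) be a finite-dimensional symplectic space. An operator \(a\in\End(V)\) is \emph{self-adjoint} if \(\omega(ax,y)=\omega(x,ay)\) for all \(x,y\). For \(u,v\in V\), define \(u\cdot v\in\fsp(V)\) by
\[
(u\cdot v)(x):=\omega(u,x)v+\omega(v,x)u.
\]
Since \(\omega((u\cdot v)x,x)=2\omega(u,x)\omega(v,x)\), this operator is nonzero whenever \(u\) and \(v\) are nonzero. If \(\omega(u,v)=1\), it acts by \(1\) on \(v\), by \(-1\) on \(u\), and by \(0\) on the orthogonal complement of these two vectors.

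\begin{lemma}\label{lem_symplectic}
Let \(a,b\in\End(V)\), with \(a\) self-adjoint. If \([a,b]=u\cdot v\), then \(\omega(u,v)=0\).
\end{lemma}

\begin{proof}
We use induction on \(\dim V\). Suppose that \(V=V_1\oplus V_2\) is an orthogonal sum of nonzero \(a\)-stable subspaces. The projections \(\pi_i\) onto \(V_i\) commute with \(a\), so
\[
\bigl[a|_{V_i},\,\pi_ib|_{V_i}\bigr]=(\pi_iu)\cdot(\pi_iv).
\]
By induction \(\omega(\pi_iu,\pi_iv)=0\) for \(i=1,2\), and the claim follows. We may therefore assume that \(V\) has no such decomposition.

The generalized eigenspaces of \(a\) are mutually orthogonal, so there is only one. After subtracting a scalar from \(a\), we have \(a^m=0\neq a^{m-1}\) for some \(m\geq1\). We recall the classical description of \(V\) in this case. Choose \(p,q\in V\) with \(\omega(a^{m-1}p,q)\neq0\). Self-adjointness gives \(\omega(a^kx,x)=0\) for all \(k\) and \(x\). Hence the vectors \(a^ip\) span an isotropic subspace, and so do the vectors \(a^iq\). The matrix \(\bigl(\omega(a^ip,a^jq)\bigr)_{0\leq i,j<m}\) is invertible, since its entries vanish for \(i+j\geq m\) and are nonzero for \(i+j=m-1\). Thus these \(2m\) vectors form a basis of a nondegenerate \(a\)-stable subspace. Its orthogonal complement is \(a\)-stable, and is therefore zero. It follows that
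\begin{equation}\label{eq_kernel}
\ker a^r=\operatorname{im}a^{m-r}\qquad(0\leq r\leq m).
\end{equation}

We may assume that \(u,v\neq0\). Let \(r\) and \(s\) be the smallest integers with \(a^ru=0\) and \(a^sv=0\). The operator \(R(t):=(1-ta)^{-1}=\sum_{i<m}t^ia^i\) is self-adjoint, and
\begin{equation}\label{eq_resolvent}
[R(t),b]=t\,R(t)[a,b]R(t)=t\,\bigl(R(t)u\bigr)\cdot\bigl(R(t)v\bigr).
\end{equation}
The left-hand side of \eqref{eq_resolvent} has degree at most \(m-1\) in \(t\). On the right-hand side, the coefficient of \(t^{r+s-1}\) is \((a^{r-1}u)\cdot(a^{s-1}v)\neq0\). Hence \(r+s\leq m\). By \eqref{eq_kernel} we can write \(u=a^su'\), and then \(\omega(u,v)=\omega(u',a^sv)=0\).
\end{proof}

\begin{proposition}\label{prop_small_images}
Each Lie algebra in Theorem~\ref{thm_main} has a nonzero covariant whose image satisfies the corresponding condition \textup{(i)}, \textup{(ii)} or \textup{(iii)}.
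\end{proposition}

\begin{proof}
These Dynkin diagrams have no nontrivial automorphisms, so \(\Aut(\fg)\) is the adjoint group in each case.

\emph{(i)} Identify \(\fso_{2n+1}\) with \(\Lambda^2V\), where \(V=\Bbbk^{2n+1}\). The volume form and the quadratic form give an \(\mathrm{SO}(V)\)-equivariant isomorphism \(\Lambda^{2n}V\cong V\). Define
\begin{equation}\label{eq_psi}
\psi\colon(\Lambda^2V)^n\longrightarrow V,\qquad \psi(x_1,\ldots,x_n):=x_1\wedge\cdots\wedge x_n.
\end{equation}
This map is surjective, because every element of \(\Lambda^{2n}V\) is decomposable. The covariant
\[
\Phi(x_1,\ldots,x_{2n}):=\psi(x_1,\ldots,x_n)\wedge\psi(x_{n+1},\ldots,x_{2n})
\]
has image \(\{v\wedge w: v,w\in V\}\), which is the set of skew-symmetric matrices of rank at most two.

\emph{(ii)} For \(x,x'\in\fsp(V)\), the operator \(xx'+x'x\) is self-adjoint. The commutator of two self-adjoint operators lies in \(\fsp(V)\). Hence
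\[
\Phi(x_1,x_2,x_3,x_4):=[x_1x_2+x_2x_1,\;x_3x_4+x_4x_3]
\]
is a covariant. To see that it is nonzero, write \(V=U\oplus U^*\) with \(U\) and \(U^*\) Lagrangian, and take all \(x_i\) in \(\mathfrak{gl}(U)\subseteq\fsp(V)\), with \(x_2=x_4=\operatorname{id}_U\). The value of \(\Phi\) then restricts to \(4[x_1,x_3]\) on \(U\), which can be nonzero as \(n\geq2\). By Lemma~\ref{lem_symplectic}, the image contains no \(u\cdot v\) with \(\omega(u,v)=1\).

\emph{(iii)} The group \(G=\Aut(\fg)\) has an irreducible orthogonal representation \(V\), of dimension \(26\) in type \(F_4\) and of dimension \(7\) in type \(G_2\). Since \(\fg\) is a faithful self-dual representation of the reductive group \(G\), the module \(V\) is a quotient of some tensor power of \(\fg\). This gives an equivariant multilinear map \(\psi\colon\fg^r\to V\) whose values span \(V\). Choose an equivariant projection \(\pi\) from \(\Lambda^2V\cong\fso(V)\) onto its submodule \(\fg\), and set
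\[
\Phi(x,x'):=\pi\bigl(\psi(x)\wedge\psi(x')\bigr)\qquad(x,x'\in\fg^r).
\]
The values of \(\Phi\) span \(\fg\). They lie in the image under \(\pi\) of the cone of decomposable bivectors. This cone has dimension \(2\dim V-3\), which equals \(49\) or \(11\), respectively.
\end{proof}

We now turn to \(\fsl_3\), where we use the following elementary fact.

\begin{lemma}\label{lem_plane}
Let \(\Psi\colon U_1\times\cdots\times U_d\to W\) be a multilinear map of finite-dimensional spaces. If its values span a space of dimension at least two, then its image contains a two-dimensional subspace.
\end{lemma}

\begin{proof}
Choose \(\alpha,\beta\in W^*\) such that \(\alpha\Psi\) and \(\beta\Psi\) are linearly independent. The rational function \(\alpha\Psi/\beta\Psi\) is not constant. It therefore takes different values at two tuples that differ in only one position. Fixing the remaining positions gives a linear map of rank at least two.
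\end{proof}

The next proof rotates a closed chain of matrix units, as in \cite{KBMR16}. The outer automorphism of \(\fsl_3\) allows us to exclude the exceptional images that remain possible there.

\begin{proposition}\label{prop_sl3}
Every nonzero covariant \(\Phi\) of \(\fg=\fsl_3\) is surjective.
\end{proposition}

\begin{proof}
The image of \(\Phi\) spans \(\fg\) and is stable under conjugation and scalar multiplication. It suffices to show that it contains all traceless diagonal matrices, nilpotent matrices of ranks one and two, and one matrix that is neither diagonalizable nor nilpotent.

Index rows and columns by \(\mathbb{Z}/3\mathbb{Z}\), and let \(\fg_a\) be the space of traceless linear combinations of the matrix units \(e_{i,i+a}\). These are the eigenspaces of conjugation by \(\diag(1,\zeta,\zeta^2)\), where \(\zeta\) is a primitive cube root of unity. Hence \(\Phi\) maps \(\fg_{a_1}\times\cdots\times\fg_{a_d}\) to \(\fg_{a_1+\cdots+a_d}\). Each \(\fg_a\) is preserved by the diagonal torus and by the automorphisms
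\[
\sigma\colon e_{ij}\longmapsto e_{i+1,j+1},\qquad \tau\colon e_{ij}\longmapsto-e_{-j,-i}.
\]

The nonzero values of \(\Phi\) on tuples of weight vectors of the torus are weight vectors, and they span \(\fg\). One of them is therefore a multiple of \(e_{12}\), which is nilpotent of rank one. Another is diagonal, so \(\Phi\) is nonzero on some product \(U=\fg_{a_1}\times\cdots\times\fg_{a_d}\) with \(a_1+\cdots+a_d=0\). The span of \(\Phi(U)\) is stable under \(\sigma\) and \(\tau\). The automorphism \(\sigma\) has exactly two eigenlines in the plane \(\fg_0\), and \(\tau\) interchanges them. Thus \(\Phi(U)\) spans \(\fg_0\), and Lemma~\ref{lem_plane} gives \(\Phi(U)=\fg_0\).

Choose \(x\in U\) and \(u\in\fg_1\) with \([u,\Phi(x)]\neq0\). Equivariance gives
\[
[u,\Phi(x)]=\sum_{k=1}^d\Phi(x_1,\ldots,[u,x_k],\ldots,x_d).
\]
Hence, for some \(k\), the map \(\Phi\) is nonzero on the product \(U'\) obtained from \(U\) by replacing \(\fg_{a_k}\) with \(\fg_{a_k+1}\). The span of \(\Phi(U')\) is stable under the torus and under \(\sigma\), so it is all of \(\fg_1=\Bbbk e_{12}\oplus\Bbbk e_{23}\oplus\Bbbk e_{31}\). By Lemma~\ref{lem_plane}, the image contains a plane in \(\fg_1\). Every plane in \(\Bbbk^3\) contains a vector with exactly one zero coordinate. Indeed, this is clear for a coordinate plane, while any other plane contains at most one coordinate axis and meets each coordinate plane in a line. Such a vector of \(\fg_1\) is a nilpotent matrix of rank two.

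Finally, for \(x\in U\), \(x'\in\fg_{a_k+1}\) and \(\varepsilon\in\Bbbk\), write
\[
M:=\Phi(x_1,\ldots,x_k+\varepsilon x',\ldots,x_d)=h+\varepsilon(z_1e_{12}+z_2e_{23}+z_3e_{31}),\qquad h\in\fg_0.
\]
We have shown that \(\tr(h^2),z_1,z_2,z_3\) are nonzero polynomial functions of \((x,x')\). Fix a point at which none of them vanishes. Then
\[
\det(t-M)=t^3+pt+q(\varepsilon),\qquad p=-\tfrac12\tr(h^2)\neq0,\qquad q(\varepsilon)=-\det h-\varepsilon^3z_1z_2z_3.
\]
The equation \(4p^3+27q^2=0\) has two distinct solutions \(q\), so it is satisfied by \(q(\varepsilon)\) for some \(\varepsilon\neq0\). For this \(\varepsilon\), the matrix \(M\) has a repeated eigenvalue, and it is not nilpotent because \(p\neq0\). For every \(\lambda\in\Bbbk\), the minor of \(M-\lambda\) in rows \(1,2\) and columns \(2,3\) equals \(\varepsilon^2z_1z_2\neq0\). All eigenspaces of \(M\) are therefore one-dimensional, and \(M\) is not diagonalizable.
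\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem~\ref{thm_main}]
Apply Proposition~\ref{prop_realization} to the covariant from Proposition~\ref{prop_small_images}. We obtain a multilinear Lie polynomial whose image is nonzero, and hence spans \(\fg\), and which satisfies (i), (ii) or (iii). In each case the image is a proper subset: \(\fso_{2n+1}\) contains matrices of rank four, condition (ii) names a missing element, and the algebras \(F_4\) and \(G_2\) have dimensions \(52\) and \(14\).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor_rank_two}]
The simple Lie algebras of rank at most two have types \(A_1\), \(A_2\), \(B_2\) and \(G_2\). Theorem~\ref{thm_main} excludes the last two, and Proposition~\ref{prop_sl3} proves the property for \(\fsl_3\). A multilinear Lie polynomial of degree at least two has the same image on \(\fsl_2\) as on \(M_2(\Bbbk)\), and multilinear images on \(M_2(\Bbbk)\) are vector spaces by \cite[Theorem~2]{KBMR12}. The case of degree one is trivial.
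\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_dominance}]
We use the notation of Section~\ref{sec_covariants} for \(A=\fsl_n\). By Lemma~\ref{lem_generic}, the space \(\fg_Z:=\bigoplus_iZy_i\) is a Lie algebra over \(Z\), and it is a form of \(\fsl_n\). Since \(C\subseteq\cM\), every element of \(\fg_Z\) can be written as \(c^{-1}p(y)\), where \(0\neq c\in C\) and \(p\) is a Lie polynomial. It therefore suffices to find a nonzero \(v\in\fg_Z\) and a nonzero homogeneous polynomial function \(Q\) on \(\fsl_n\) such that \(Q(v)=0\). The corresponding \(p\) is then not an identity, and its image lies in the hypersurface \(Q=0\). For \(n=3,4\) we use the standard description of forms by algebras with involution \cite[Section~26]{KMRT98}.

Let \(n=3\). Then \(\fg_Z\) consists of the traceless skew elements of an associative algebra \(B\) of degree three with unitary involution, whose center is a quadratic \'etale extension of \(Z\). A general symmetric element of \(B\) generates a cubic \'etale \(Z\)-algebra. This algebra has a field factor \(Z'\) of odd degree, and \(B\) splits over \(Z'\). There the involution is adjoint to a diagonal hermitian form. If \(\delta\) is an invertible skew element of the center, then \(\delta\diag(1,\zeta,\zeta^2)\) lies in \(Z'\otimes_Z\fg_Z\) and is isotropic for the Killing form. By Springer's theorem, a quadratic form that is isotropic over an extension of odd degree is already isotropic. We may thus take \(Q\) to be the Killing form.

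Let \(n=4\). Since \(\fsl_4\cong\fso_6\) has automorphism group \(\mathrm{PO}_6\), the algebra \(\fg_Z\) consists of the skew elements of a central simple associative \(Z\)-algebra \(B\) of degree six with an orthogonal involution \(*\). The exponent of \(B\) divides two, so its index is a power of two dividing six. Hence \(B\) contains an element \(b\) of reduced rank two. The linear map \(x\mapsto bxb^*\) on \(\fg_Z\) is nonzero, as one sees after splitting \(B\), and its values have rank at most two. Let \(v\) be a nonzero value, and let \(Q\) be the determinant in the six-dimensional representation.

Let \(n\geq5\). Denote by \(\lambda_1,\ldots,\lambda_n\) the eigenvalues of \(y_1\), and by \(P_1,\ldots,P_n\) its spectral projections. The cross-ratios of the \(\lambda_i\) generate a field \(K\) of transcendence degree \(n-3\) over \(\Bbbk\), on which \(S_n\) acts faithfully; this field is used for a similar purpose in \cite{BR97}. By Galois theory, there is an \(r_1\in K\) fixed by the stabilizer of the index \(1\) but not by \(S_n\). Let \(r_i\) be its image under a permutation sending \(1\) to \(i\). After subtracting the mean, we have \(\sum_ir_i=0\), and the \(r_i\) are nonzero. Set
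\[
v:=\tr(y_1^3)\sum_ir_iP_i.
\]
This expression is symmetric in the indices, so it is a nonzero rational function of \(y_1\) with values in \(\fsl_n\). It commutes with conjugation. It also commutes with \(y_1\mapsto-y_1^{\mathsf T}\), which preserves cross-ratios, transposes the projections, and changes the sign of \(\tr(y_1^3)\). The coordinates \(\xi_j(v)\) are therefore invariant under \(\Aut(\fsl_n)\), and Lemma~\ref{lem_generic} gives \(v\in\fg_Z\). The vector of eigenvalues of \(v\) is proportional to \((r_1,\ldots,r_n)\). It thus lies on an \(S_n\)-stable cone over \(\Bbbk\) of dimension at most \(n-2\) in the \((n-1)\)-dimensional Cartan subalgebra. Some nonzero homogeneous symmetric polynomial on the Cartan subalgebra vanishes on this cone, and its invariant extension to \(\fsl_n\) is the required \(Q\).
\end{proof}

The same constructions answer two further versions of the question. For positive results in small dimension, see \cite{MYS22} for Jordan algebras and \cite{CM26} for matrices with involution.

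\begin{proposition}\label{prop_jordan}
\leavevmode
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=6ex]
\item For \(n\geq1\), the simple Jordan algebra of symmetric matrices of size \(2n+1\) does not have the L'vov--Kaplansky property.
\item For \(n\geq2\), let \(*\) be the symplectic involution of \(M_{2n}(\Bbbk)\). The values of \([x+x^*,y+y^*]\) do not form a vector space.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{(i)} Denote this algebra by \(J\). Its automorphisms are the conjugations by orthogonal matrices, and since the size is odd, \(\Aut(J)=\mathrm{SO}_{2n+1}\). With \(\psi\) as in \eqref{eq_psi}, set
\[
w(x):=\psi\bigl([x_1,x_2],\ldots,[x_{2n-1},x_{2n}]\bigr)\qquad(x\in J^{2n}).
\]
Commutators of symmetric matrices span \(\fso_{2n+1}\), so the values of \(w\) span \(\Bbbk^{2n+1}\). The values of the covariant \(w(x)w(x')^{\mathsf T}+w(x')w(x)^{\mathsf T}\) therefore span \(J\). They all have rank at most two, so the identity matrix is not among them, and Corollary~\ref{cor_criterion} applies.

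\emph{(ii)} The values are exactly the commutators of self-adjoint operators. They span \(\fsp_{2n}\) by the proof of Proposition~\ref{prop_small_images}(ii), and they do not exhaust it by Lemma~\ref{lem_symplectic}.
\end{proof}

\end{document}
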